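# Asymptotic expansion for transport maps of uniformly convex multimatrix models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider tuples $Y^N$ of Hermitian random matrices with density proportional to $e^{-N^2\operatorname{tr}V}$, where $V$ is a noncommutative polynomial or a smooth function built by functional calculus. Assuming only that $\operatorname{tr}V$ is uniformly convex, we expand to all orders a map that transports the GUE to the law of $Y^N$. The interaction need not be small, and its Hessian need not be bounded. We deduce the $1/N^2$ expansion of expectations and of the free energy, strong convergence, and that the limiting $\mathrm C^*$-algebra is the semicircular one. We also show that the constant $1/(4k+5)$ in the transport theorem of Jekel, Nikitopoulos and Parraud can be replaced by $1$.

## 1. Introduction

Let $\mathcal M_N$ be the space of $d$-tuples of Hermitian $N\times N$ matrices, with inner product $\langle x,y\rangle=\sum_j\operatorname{tr}(x_jy_j)$ and norm $|x|$, where $\operatorname{tr}=N^{-1}\operatorname{Tr}$. The multimatrix model with potential $V$ is a random tuple $Y^N$ with law
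$$d\mu_V^N(x)=(Z_V^N)^{-1}e^{-N^2\operatorname{tr}V(x)}\,dx .$$
The potential $Q=\frac12\sum_jx_j^2$ gives a tuple $X^N$ of independent GUE matrices. We call $V$ *uniformly convex* if there is $c\in(0,1]$ such that $\operatorname{tr}V(x)-\frac c2|x|^2$ is convex on $\mathcal M_N$ for every $N$. An example is
$$V=Q+\beta\Big(\sum_jx_j^2\Big)^2+\sum_l\beta_l\Big(\sum_j\alpha_{lj}x_j\Big)^{2p_l},\qquad \alpha_{lj}\in\mathbb R,\quad \beta,\beta_l\ge0,\quad p_l\in\mathbb N .$$

For one matrix, the $1/N^2$ expansion holds throughout the regular one-cut regime [BG]. For several matrices, Guionnet and Maurel-Segala obtained the first two orders at small coupling [GM06, GM07]. Maurel-Segala [M] and Parraud and Schnelli [PS] obtained all orders, also at small coupling. The leading order is known under various convexity assumptions [GS09, J20, DGS].

The closest result to ours is due to Jekel, Nikitopoulos and Parraud [JNP]. They take $V=Q+W$, where $W$ lies in their space $\mathcal C^{4k+7}$ of noncommutative smooth functions and has bounded derivatives of orders $1,\dots,4k+7$. They measure the Hessian of $W$ in projective tensor norms by
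$$\kappa=\max_p\sum_i\big(\|\partial_i\mathbb D_pW\|_{0,\infty}+\|\widetilde\partial_i\mathbb D_pW\|_{0,\infty}\big).$$
When $\kappa<1/(4k+5)$, they expand a transport map with error $O(N^{-2k-2})$. The admissible interaction thus shrinks as the order grows, and they suggest that $\kappa<1$ should suffice.

We show that uniform convexity is enough. Our potentials and test functions lie in a class $\mathcal F$ (Definition 3.1) that contains all trace polynomials and is closed under composition and under functional calculus by Schwartz functions.

**Theorem 1.1 (Expansion of expectations).** *Let $V\in\mathcal F$ be self-adjoint and uniformly convex, and let $f\in\mathcal F$. There are numbers $\nu_g(f)$ and $\phi_g$ such that, for every $k$,*
$$\mathbb E\operatorname{tr}f(Y^N)=\sum_{g=0}^k\frac{\nu_g(f)}{N^{2g}}+O(N^{-2k-2}),\qquad \frac1{N^2}\log\frac{Z_V^N}{Z_Q^N}=\sum_{g=0}^k\frac{\phi_g}{N^{2g}}+O(N^{-2k-2}).$$

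This will follow from our main theorem, whose notation is defined in §4. A *kernel* is a rapidly decreasing family of coefficients indexed by trace monomials. The map $I^N$, which does not depend on $V$, turns a kernel into a Wick-ordered trace polynomial in $X^N$. The space $\mathcal S^{(k)}$ consists of the kernels whose monomials have $r\le k$ unnormalized traces, with $r\equiv k\pmod 2$. We write $\|A\|_p=(\mathbb E\operatorname{tr}|A|^p)^{1/p}$, and $\|A\|$ for the operator norm.

**Theorem 1.2 (Expansion of transport maps).** *Let $V\in\mathcal F$ be self-adjoint and uniformly convex with constant $c$. There are $c^{-1/2}$-Lipschitz maps $T^N:\mathcal M_N\to\mathcal M_N$ such that $T^N(X^N)$ has law $\mu_V^N$, and $d$-tuples $\mathsf T_k$ of kernels in $\mathcal S^{(k)}$, independent of $N$, such that for all $K\ge0$, $p<\infty$ and $N\ge1$,*
$$\Big\|T^N(X^N)-\sum_{k=0}^KN^{-k}I^N\mathsf T_k\Big\|_p\le \frac{C_{V,K,p}}{N^{K+1}} .$$
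*The operator norm of this difference is $O(N^{-K-1+\varepsilon})$ in every $L^p$, for every $\varepsilon>0$.*

Because $r\equiv k$, only even powers of $1/N$ remain once the traces are normalized. The leading kernel $\mathsf T_0$ is a tuple in the $\mathrm C^*$-algebra of a free semicircular $d$-tuple $s$.

**Theorem 1.3 (Strong convergence).** *Under the same assumptions, for every $f\in\mathcal F$, almost surely*
$$\operatorname{tr}f(Y^N)\to\tau(f(\mathsf T_0)),\qquad \|f(Y^N)\|\to\|f(\mathsf T_0)\|.$$
*Moreover, $\mathrm C^*(\mathsf T_0)=\mathrm C^*(s)$.*

Strong convergence of the GUE is due to Haagerup and Thorbjørnsen [HT]. It was extended in [GS09] under a convexity condition formulated as an operator inequality, and in [JNP] for $\kappa<1/5$. The $\mathrm C^*$-isomorphism was known for small interactions or under stronger notions of convexity [GS14, DGS, JLS]. Jekel [J22] obtained the von Neumann algebra isomorphism when the Hessian is bounded above and below.

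Theorem 1.2 does not formally contain the theorem of [JNP]. Its error is averaged over $X^N$ rather than uniform in the input, and $\mathcal F$ consists of explicit expressions rather than an abstract completion. We therefore also treat their question in its original form.

**Theorem 1.4.** *Let $W\in\mathcal C^{4k+7}$ be self-adjoint, with bounded derivatives of orders $1,\dots,4k+7$, and let $V=Q+W$. If $\kappa<1$, the conclusion of the transport theorem of [JNP] holds. In particular, their transport map and coefficients satisfy*
$$\sup_{x\in\mathcal M_N}\Big\|T^N(x)-\sum_{i=0}^kN^{-2i}T^i(x)\Big\|\le C_{V,k}N^{-2k-2}.$$

Theorem 1.4 comes from sharpening one estimate in their proof. Theorems 1.1–1.3 use no result of [JNP].

The difficulty in Theorem 1.2 is that convexity gives only Hilbert space estimates, whereas the genus expansion of a noncommutative function involves projective tensor norms. Wick ordering removes this mismatch. In a product of Wick polynomials, every diagram is bounded by the Hilbert norms of the kernels, and only polynomially many diagrams occur at each order in $1/N$. We write the transport map as the solution of one monotone integral equation and solve it order by order on kernels. Monotonicity at finite $N$ then bounds the error.

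Several ingredients are borrowed. The map $T^N$ and its Lipschitz constant are those of Kim and Milman [KM]. Jekel [J22] applied this heat flow, with conditional Langevin dynamics, to matrix models, and concentration is used there and in [J20] to control operator norms. Algebras of Wick kernels based on the Haagerup–Bożejko inequality were used to solve noncommutative stochastic equations by Chandra, Hairer and Peev [CHP]. The rotation in §2.1 is Popa's free malleable deformation, and Lemma 3.4 is a Moser-type estimate.

The paper proceeds as follows.

- §2 collects standard facts.
- §3 introduces $\mathcal F$ and its Sobolev estimates.
- §4 expands functions of Wick polynomials.
- §5 solves the integral equation, for matrices and in the free limit.
- §6 proves Theorems 1.2 and 1.4.
- §7 proves Theorems 1.1 and 1.3.

## 2. Standard definitions

### 2.1 Free probability

Let $H$ be a real separable Hilbert space, and let $(M,\tau)$ be generated by a free semicircular process $(s(h))_{h\in H}$. We identify $L^2(M)$ with $\bigoplus_nH_{\mathbb C}^{\otimes n}$ and write $a=\sum_n a_n$. We use two facts from [BS, §5.3].

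- The product of two tensors is the sum, over $j\geq0$, of the nested contraction of the last $j$ factors of the first with the first $j$ factors of the second.
- The Haagerup–Bożejko inequality holds: $\|a_n\|\le(n+1)\|a_n\|_2$.

Let $\mathcal H^m$ be the Hilbert space with norm $\|a\|_{(m)}^2=\sum_n(1+n)^m\|a_n\|_2^2$, and put $\mathcal S_0=\bigcap_m\mathcal H^m$. By Cauchy–Schwarz, $\|a\|\le2\|a\|_{(4)}$. In particular, $\mathcal H^4$ lies in the $\mathrm C^*$-algebra generated by the $s(h)$.

Let $\widetilde M\supset M$ be the algebra associated with $H\oplus H$. Rotation of $H\oplus H$ by the angle $\theta$ induces a trace-preserving automorphism $\alpha_\theta$ of $\widetilde M$, which preserves the degree. Let $\delta$ be the generator of this group.

For $a\in H_{\mathbb C}^{\otimes n}$ we have $\langle\alpha_\theta a,a\rangle=\cos^n\theta\,\|a\|_2^2$. Hence $\|\delta^ja\|_2^2/\|a\|_2^2$ is the $2j$-th moment of a sum of $n$ independent signs, which is comparable to $n^j$. It follows that, for $a\in L^2(M)$,
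$$\|a\|_{(m)}\asymp\sum_{j\le m}\|\delta^ja\|_2,\qquad \|\delta^ja\|\le C_j\|a\|_{(j+4)}.\tag{2.1}$$

### 2.2 Random matrix theory

Let $(X^N(h))_{h\in H}$ be the centered Gaussian family of Hermitian matrices with
$$\mathbb E\,X^N(h)_{ij}X^N(h')_{kl}=N^{-1}\langle h,h'\rangle\delta_{il}\delta_{jk}.$$
This is $N^{-1}$ times the standard Gaussian process on $H\otimes M_N(\mathbb C)_{\rm sa}$. Contractions of $H$ act on its functionals by second quantization. After doubling $H$, so does the rotation, which we again denote by $\alpha_\theta$.

**Lemma 2.1.** *Let $A^N$ be a Hermitian matrix functional of this process. Suppose that translating the process by any $h\in H\otimes M_N(\mathbb C)_{\rm sa}$ changes $A^N$ by at most $L|h|$ in the norm $|\cdot|$. There is an absolute constant $C_0$ such that, for every $p<\infty$,*
$$\limsup_N\|A^N-\mathbb EA^N\|_p\le C_0L,\qquad \limsup_N\|\alpha_\theta A^N-A^N\|_p\le C_0L|\theta|.$$

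*Proof.* For a unit vector $\xi$, the functional $\langle\xi,A^N\xi\rangle$ is $\sqrt NL$-Lipschitz. Gaussian concentration and a $\frac14$-net of the sphere give
$$\mathbb P(\|A^N-\mathbb EA^N\|>Lt)\le2\cdot9^{2N}e^{-Nt^2/8},$$
which proves the first bound.

The second difference has the law of
$$A^N(\cos\tfrac\theta2\,\omega+\sin\tfrac\theta2\,\omega')-A^N(\cos\tfrac\theta2\,\omega-\sin\tfrac\theta2\,\omega'),$$
where $\omega,\omega'$ are independent copies of the process. Given $\omega$, this is odd and $L|\theta|$-Lipschitz in $\omega'$, so the same tail bound applies. ∎

## 3. Noncommutative smooth functions and derivatives

**Definition 3.1.** An expression is *self-adjoint* if it has the form $f+f^*$. Let $\mathcal F$ be the smallest class of expressions containing $1,x_1,\dots,x_d$ that is closed under linear combinations, products, adjoints, $f\mapsto\operatorname{tr}(f)1$, and the operation
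$$\int_{\mathbb R^{m+1}}e^{it_0a_0}f_1e^{it_1a_1}\cdots f_me^{it_ma_m}\,d\nu(t).\tag{3.1}$$
Here $f_i,a_i\in\mathcal F$, the $a_i$ are self-adjoint, and $\nu$ is a complex measure with finite moments of all orders.

Elements of $\mathcal F$ can be evaluated on self-adjoint tuples in any tracial von Neumann algebra. We extend their Fréchet derivatives complex-multilinearly.

**Lemma 3.2.** *Each $f\in\mathcal F$ is smooth for the operator norm, and $\|f(x)\|\le C(1+\|x\|)^C$. For $l\geq1$ and $p\in\{2,\infty\}$,*
$$\|D^lf(x)[h_1,\dots,h_l]\|_p\le C(1+\|x\|)^C\|h_1\|_p\|h_2\|\cdots\|h_l\|,\tag{3.2}$$
*where $C$ depends only on $f$ and $l$. The gradient of $\tau(f(x))$ belongs to $\mathcal F^d$.*

*Proof.* The bounds follow by induction on the construction of $f$, from the Leibniz rule, Hölder's inequality and Duhamel's formula
$$D(e^{ita})[h]=it\int_0^1e^{i\theta ta}he^{i(1-\theta)ta}\,d\theta .$$
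The same induction shows that for every $b\in\mathcal F$ there is $g\in\mathcal F^d$ with $\tau(b\,Df[h])=\sum_j\tau(g_jh_j)$. For (3.1), differentiate one $f_i$ or $a_i$ and use cyclicity: the remaining factors again form an expression of type (3.1). ∎

Until the end of §6.1, fix $V$ as in Theorem 1.2 and put
$$W=\operatorname{tr}(V-Q),\qquad F=\nabla W,\qquad \gamma=1-c .$$
We take the components of $F\in\mathcal F^d$ to be self-adjoint. Uniform convexity says that
$$\langle F(x)-F(x'),x-x'\rangle\ge-\gamma|x-x'|^2\qquad(x,x'\in\mathcal M_N).\tag{3.3}$$

**Lemma 3.3.** *Let $m\ge8$. Multiplication is bounded on $\mathcal H^m$. Each $f\in\mathcal F$ is a smooth map $(\mathcal H^m_{\rm sa})^d\to\mathcal H^m$, and $f$ and each of its derivatives at $a$ have norm at most $C(1+\|a\|_{(m)})^C$.*

*Proof.* Take the arguments in $\mathcal S_0$, so that their orbits under $\alpha_\theta$ are smooth in operator norm. Since $\alpha_\theta$ commutes with $f$, Faà di Bruno's formula writes $\delta^j(D^lf(a)[h_1,\dots,h_l])$ as a sum of derivatives of $f$ at $a$. These are evaluated on elements $\delta^ia$ and $\delta^ih_\nu$ of total order $j$.

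If $j\le m$, at most one of the orders exceeds $m/2\le m-4$. Estimate that argument in $L^2$ and the others in operator norm, using (3.2) and (2.1). Density and Taylor's formula give the claim about $f$. The Leibniz rule gives the claim about products in the same way. ∎

**Lemma 3.4.** *Let $m\geq8$, $1\le j\le m$ and $y\in(\mathcal H^m_{\rm sa})^d$, with $\|y\|,\|\delta y\|\le\Lambda$. Then*
$$\|\delta^jf(y)-Df(y)\delta^jy\|_2\le C_{f,j,\Lambda}\big(1+\|\delta^jy\|_2^{1-1/(2j)}\big).$$

*Proof.* By density we may assume $y\in\mathcal S_0^d$. We must bound the terms $D^lf(y)[\delta^{i_1}y,\dots,\delta^{i_l}y]$ with $l\ge2$, $i_\nu\ge1$ and $\sum i_\nu=j$.

Choose a real even Schwartz function $\chi$ whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $P_q=\int\chi(\theta)\alpha_{2^{-q}\theta}\,d\theta$. For $i\geq1$, integration by parts and the spectral theorem give, respectively,
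$$\|\delta^iP_qy\|\le C2^{q(i-1)}\Lambda,\qquad \|\delta^i(P_{q+1}-P_q)y\|_2\le C2^{q(i-j+1/2)}\big\||\delta|^{j-1/2}y\big\|_2 .$$
Replace $y$ by $P_qy$ in the $l$ arguments and telescope in $q$. The term with $q=0$ is bounded by a constant. Each increment is a sum of $l$ terms containing one factor $(P_{q+1}-P_q)y$, which we estimate in $L^2$. By (3.2), the increment is at most
$$C2^{q(3/2-l)}\big\||\delta|^{j-1/2}y\big\|_2 .$$
This is summable because $l\ge2$. Finally, $\||\delta|^{j-1/2}y\|_2\le\|\delta^jy\|_2^{1-1/(2j)}\|y\|_2^{1/(2j)}$. ∎

## 4. The asymptotic expansion

### 4.1 Products of Wick polynomials

A *shape with $r$ traces* is a tuple $\rho=(n_0;n_1,\dots,n_r)$ with $n_0\ge0$ and $n_1,\dots,n_r\ge1$. Put $|\rho|=\sum n_i$. For $a=h_1\otimes\dots\otimes h_{|\rho|}$, define
$$I^N_\rho(a)={:}\,X^N(h_1)\cdots X^N(h_{n_0})\ \operatorname{Tr}\big(X^N(h_{n_0+1})\cdots X^N(h_{n_0+n_1})\big)\cdots\operatorname{Tr}\big(\cdots X^N(h_{|\rho|})\big)\,{:}$$
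The colons denote the entrywise projection onto the Wiener chaos of order $|\rho|$. This map extends continuously to $H_{\mathbb C}^{\otimes|\rho|}$. We picture the matrices as *letters* on one *string* and $r$ *circles*.

Let $\mathcal S_r$ be the Fréchet space of families $a=(a_\rho)$, indexed by the shapes with $r$ traces, such that $\sum_\rho(1+|\rho|)^m\|a_\rho\|_2^2<\infty$ for all $m$. For $r=0$ this agrees with §2.1. Set
$$\mathcal S^{(k)}=\bigoplus_{r\le k,\ r\equiv k\ (2)}\mathcal S_r,\qquad I^Na=\sum_{|\rho|\le N^{1/13}}I^N_\rho(a_\rho).$$
The adjoint of a kernel is obtained by conjugating it and reversing the string and each circle. The map $I^N$ commutes with adjoints and with second quantization.

Separating the string from the circles gives $\mathcal S_r=\bigcap_m\mathcal H^m\otimes\mathcal T_r^m$. Here $\mathcal T_r^m$ is the Hilbert sum of the spaces $H_{\mathbb C}^{\otimes(n_1+\dots+n_r)}$ with weights $(1+n_1+\dots+n_r)^m$. By Lemma 3.3, multiplication by $a_0\in\mathcal S_0$ acts on $\mathcal S_r$ through the first factor. So does $Df(a_0)$ when $a_0$ is a self-adjoint tuple.

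**Lemma 4.1.** *Let $\rho,\rho'$ have $r,r'$ traces, and put $n=|\rho|+|\rho'|$. Then*
$$I_\rho^N(a)I^N_{\rho'}(b)=\sum_\pi N^{-q(\pi)}I^N_{\rho_\pi}(a\otimes_\pi b),\qquad \|a\otimes_\pi b\|_2\le\|a\|_2\|b\|_2 .$$
*The sum is over partial matchings $\pi$ between the letters of $a$ and those of $b$. The shape $\rho_\pi$, the contraction $a\otimes_\pi b$ and the integer $q(\pi)\ge0$ do not depend on $N$. Moreover:*

1. *$\rho_\pi$ has $r+r'+q(\pi)-2j$ traces for some integer $j\ge0$.*
2. *At most $(1+n)^{9q+3\min(r,r')+6}$ matchings satisfy $q(\pi)=q$.*
3. *If $\min(r,r')=0$, the terms with $q(\pi)=0$ add up to the product $ab$ defined above.*

*Proof.* Apply the product formula for Wick products [Ja, Ch. 3] to the matrix entries. The norm bound is Cauchy–Schwarz, since only letters of different factors are contracted.

Matrix indices sit in the *gaps* between consecutive letters and at the two ends of the concatenated string. A matched pair contributes $N^{-1}$ and two *links*, each identifying the gap on one side of a letter with the gap on the opposite side of its partner. A closed chain of gaps and links is a *loop*, and contributes $N$. Its length is its number of links. The unmatched letters form the shape $\rho_\pi$, and $q(\pi)=|\pi|-\#\{\text{loops}\}$.

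Perform the contractions one at a time, counting loops as empty circles. Each contraction either splits off a circle or merges two components. If $j$ merges occur, counting circles gives (1).

Since there are $2|\pi|$ links,
$$2q(\pi)=\sum_{\text{loops}}(\text{length}-2)+\#\{\text{links on no loop}\}.\tag{4.1}$$
Call the gap between the two strings the *junction*. Every link passes from one factor to the other, and the junction is the only gap that can touch both. So a loop has odd length exactly when it contains the junction. At most one term in (4.1) is therefore negative, and that term equals $-1$. As $q(\pi)$ is an integer, $q(\pi)\ge0$.

Call a link *bad* if it is not on a loop of length two. By (4.1), there are at most $3(2q+1)+1=6q+4$ bad links. A loop of length two matches two consecutive letters of $a$, in reverse order, with two consecutive letters of $b$. Hence $\pi$ splits into runs of consecutive letters matched in reverse order. Each run either has a bad link at both ends or matches a whole circle with a whole circle. There are thus at most $3q+2+\min(r,r')$ runs. A run is determined by its first letter, that letter's partner and its length. This proves (2).

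Finally, let $q(\pi)=0$ and $\min(r,r')=0$. If no loop has length one, there are no bad links, so $\pi$ is empty. Otherwise all other loops are even, and (4.1) leaves exactly one further bad link. Then $\pi$ is a single run ending at the junction. These are exactly the nested contractions of §2.1, and each of them has $q(\pi)=0$. ∎

Let $a\star_qb$ be the sum of the terms $a_\rho\otimes_\pi b_{\rho'}$ with $q(\pi)=q$. There are at most $(1+n)^r$ shapes of size $n$ with $r$ traces. Lemma 4.1 therefore shows that $\star_q:\mathcal S^{(k)}\times\mathcal S^{(l)}\to\mathcal S^{(k+l+q)}$ is continuous.

**Lemma 4.2.** *For $a\in\mathcal S_r$, $b\in\mathcal S_{r'}$, $p<\infty$ and $K\ge0$,*
$$\|I^Na\|_p\le[a],\qquad \Big\|I^Na\,I^Nb-\sum_{q\le K}N^{-q}I^N(a\star_qb)\Big\|_p\le N^{-K-1}[a][b],$$
*where $[\cdot]$ denotes continuous seminorms independent of $N$.*

*Proof.* We may assume that $p$ is even. We may also assume $N\ge N_0(p)$, since only finitely many shapes occur for smaller $N$.

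Multiply out $|I^N_\rho(a_\rho)|^p$ one factor at a time. By Lemma 4.1(2), each step multiplies the sum of the norms of the resulting tensors by at most
$$\|a_\rho\|_2\sum_qN^{-q}(1+p|\rho|)^{9q+3r+6}.$$
The expected normalized trace is the final coefficient of the empty shape. Hence, for $|\rho|\le N^{1/13}$ and any number $r$ of traces,
$$\|I^N_\rho(a_\rho)\|_p\le2(1+p|\rho|)^{3r+6}\|a_\rho\|_2.\tag{4.2}$$
Summing over $\rho$ gives the first bound.

For the second, consider a pair of shapes with $n=|\rho|+|\rho'|\le N^{1/13}$. No truncation affects this pair. By (4.2) and Lemma 4.1, its terms with $q>K$ have total norm at most
$$C(1+n)^C\sum_{q>K}\Big(\frac{(1+pn)^{12}}N\Big)^q\|a_\rho\|_2\|b_{\rho'}\|_2\le C'(1+n)^{C'}N^{-K-1}\|a_\rho\|_2\|b_{\rho'}\|_2 .$$
This is summable over the shapes. The pairs with $n>N^{1/13}$ contribute less than any power of $1/N$ to each of the two expressions being compared, by (4.2), Hölder's inequality and rapid decrease. ∎

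### 4.2 Functions of Wick polynomials

We say that random matrices $A^N$ have *symbol* $(a_k)_{k\geq0}$, with $a_k\in\mathcal S^{(k)}$, if for all $K$ and all $p<\infty$,
$$\Big\|A^N-\sum_{k\le K}N^{-k}I^Na_k\Big\|_p=O(N^{-K-1}).$$
When there is a parameter in a compact set, we require the $a_k$ to be continuous in it and the bounds to be uniform.

**Proposition 4.3.** *For $f\in\mathcal F$ there are continuous maps $f_k$, with values in $\mathcal S^{(k)}$, with the following property. If a self-adjoint tuple $A^N$ has a self-adjoint symbol $(a_k)$, then $f(A^N)$ has symbol $(f_k(a_0,\dots,a_k))_k$. Moreover, $f_0(a_0)=f(a_0)$, and for $k\ge1$,*
$$f_k(a_0,\dots,a_k)=Df(a_0)a_k+f_k(a_0,\dots,a_{k-1},0).\tag{4.3}$$
*If $f$ is self-adjoint, so are the values of $f_k$.*

*Proof.* By induction and the chain rule, it suffices to treat each operation in Definition 3.1. Linear combinations and adjoints are immediate, and they also give the last assertion.

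*Products.* By Lemma 4.2 and Hölder's inequality, a product has symbol $\sum_{i+j+q=k}a_i\star_qb_j$. By Lemma 4.1(3), the terms involving $a_k$ or $b_k$ are $a_0b_k+a_kb_0$.

*Traces.* The symbol of $\operatorname{tr}A^N$ is $\tau(a_k)+\operatorname{cl}(a_{k-1})$. Here $\tau$ keeps the shapes with empty string, and $\operatorname{cl}$ closes a nonempty string into a new circle.

*Exponentials.* Let $A^N$ be one self-adjoint matrix. Put $w_0(t)=e^{ita_0}$ and
$$w_k(t)=i\int_0^te^{i(t-t')a_0}\sum_{\substack{l+j+q=k\\ j<k}}a_l\star_qw_j(t')\,dt' .$$
By Lemma 3.3 and induction, each seminorm of $w_k(t)$ is bounded by a polynomial in $|t|$ and finitely many seminorms of the $a_l$. We have $w_k'=i\sum_{l+j+q=k}a_l\star_qw_j$. Thus $U(t)=\sum_{k\le K}N^{-k}I^Nw_k(t)$ satisfies $U(0)=1$ and
$$\|U'(t)-iA^NU(t)\|_p\le C(1+|t|)^CN^{-K-1}.$$
Since $e^{itA^N}$ is unitary, Duhamel's formula gives a bound of the same form for $\|e^{itA^N}-U(t)\|_p$. The only term of $w_k$ involving $a_k$ is $i\int_0^te^{i(t-t')a_0}a_ke^{it'a_0}dt'$, as (4.3) requires.

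All bounds are polynomial in $t$ and remain so under products. We may therefore integrate against $\nu$ in (3.1), and continuity follows by dominated convergence. ∎

Since $\mathbb E\operatorname{tr}I^Na$ is the coefficient of the empty shape in $a$, a sequence with symbol $(a_k)$ satisfies
$$\mathbb E\operatorname{tr}A^N\to\tau(a_0),\qquad\|A^N\|_p\to\|a_0\|_p\quad(p\text{ even}).\tag{4.4}$$
Apply (3.3) to $I^Na$ and $I^Na'$, for self-adjoint trace-free kernels over $H\oplus H$, and let $N\to\infty$. Differentiating the resulting inequality and using density, we get
$$\operatorname{Re}\langle DF(a)h,h\rangle\ge-\gamma\|h\|_2^2\qquad\big(a\in(\mathcal H^4_{\rm sa})^d,\ h\in L^2(\widetilde M)^d\big).\tag{4.5}$$

## 5. Analysis of a key integral equation

### 5.1 A stability estimate

For $u\in[0,1]$ we always write $v=\sqrt{1-u^2}$. Let $\sigma_t$ be a strongly continuous unitary group on a Hilbert space, and let $\Pi$ be an orthogonal projection with $\sigma_t\Pi=\Pi$. For functions $w$ on $[0,1]$, define
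$$R=\int_0^\infty e^{-t}\sigma_{-t}\,dt,\qquad (\mathcal Kw)(u)=v^2Rw(u)+u\int_0^u\Pi w(u')\,du' .$$

**Lemma 5.1.** *Let $h,w,b$ be bounded and measurable, with $h=-\mathcal K(w+b)$ and $\operatorname{Re}\langle w(u),h(u)\rangle\ge-\gamma\|h(u)\|^2$ for all $u$. Then $\sup_u\|h\|\le C_c\sup_u\|b\|$.*

*Proof.* Put $q=w+b$, $\beta=\sup\|b\|$ and $\zeta(u)=-\int_0^u\Pi q$. Since $\Pi R=\Pi$,
$$v^2Rq=u\zeta-h,\qquad v^2\Pi q=u\zeta-\Pi h .$$
The spectral theorem gives $\operatorname{Re}\langle Rq,q\rangle=\|Rq\|^2$. Therefore
$$v^2\operatorname{Re}\langle q,h\rangle=u\operatorname{Re}\langle u\zeta-h,\zeta\rangle-\|u\zeta-h\|^2=u\operatorname{Re}\langle\zeta,h\rangle-\|h\|^2 .$$
The left side is at least $-v^2(\gamma\|h\|^2+\beta\|h\|)$, so
$$(1-\gamma v^2)\|h\|\le u\|\zeta\|+v^2\beta.\tag{5.1}$$
For almost every $u<1$, it follows that
$$\frac12\frac d{du}\|\zeta\|^2=v^{-2}\operatorname{Re}\langle h-u\zeta,\zeta\rangle\le\frac{\gamma u\|\zeta\|+\beta}{1-\gamma v^2}\,\|\zeta\| .$$
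As $1-\gamma v^2\ge c$ and $\zeta(0)=0$, Grönwall's inequality gives $\|\zeta\|\le C_c\beta$. Now apply (5.1). ∎

From now on, $H=\mathbb R^d\oplus L^2(\mathbb R;\mathbb R^d)$. The first summand gives the GUE tuple $X=X^N$. The second gives an independent two-sided Hermitian Brownian motion $B$. Let $\sigma_t$ be the time shift of $B$, and let $\Pi$ be conditional expectation given $X$. Both are second quantizations, so they also act on kernels and commute with $I^N$.

Put
$$\xi=\sqrt2\int_{-\infty}^0e^t\,dB_t,\qquad y^\circ(u)=uX+v\xi ,$$
and use the same letters for the corresponding kernels. For $\lambda\in[0,1]$, our equation is
$$y=y^\circ-\lambda\mathcal KF(y).\tag{5.2}$$

### 5.2 The case of random matrices

**Proposition 5.2.** *Equation (5.2) has a solution $y^N$ with the following properties.*

1. *Each $y^N(u)$ has the law of the model with potential $Q+\lambda(V-Q)$.*
2. *$y^N(1)=T^N(X)$, where $T^N$ is $c^{-1/2}$-Lipschitz.*
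3. *There is a constant $\Lambda$ such that, for every $p<\infty$ and uniformly in $\lambda$ and $u$,*
$$\limsup_N\|y^N(u)\|_p\le\Lambda,\qquad\limsup_N\|\alpha_\theta y^N(u)-y^N(u)\|_p\le\Lambda|\theta|.$$

*Proof.* The constants below depend only on $d$, $c$ and $|F(0)|$. Since $\lambda F$ also satisfies (3.3), we may take $\lambda=1$.

*Step 1: conditional laws.* Let $Y\sim\mu_V^N$, let $G$ be an independent GUE tuple, and put $Z_u=uY+vG$. The conditional law $\pi_{u,z}$ of $Y$ given $Z_u=z$ is the law of $uz+vG$ tilted by $e^{-N^2W}$. Define
$$b_u(z)=-\int F\,d\pi_{u,z}.$$
We have $W(x)\ge-\frac\gamma2|x|^2-C(1+|x|)$, and $F$ and $DF$ grow polynomially. Hence $b$ and its $z$-derivative are continuous on $[0,1]\times\mathcal M_N$.

The measure $\pi_{u,z}$ is invariant for
$$d\eta=-(\eta-uz+v^2F(\eta))\,dt+\sqrt2\,v\,dB .$$
By (3.3), two solutions driven by the same noise approach each other at rate $1-\gamma v^2\ge c$. Starting at time $-t$ and letting $t\to\infty$ therefore produces the stationary solution as a functional of $B$. Its value $\eta_u(z)$ at time $0$ has law $\pi_{u,z}$. Variation of constants gives
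$$\eta_u(z)=uz+v\xi-v^2RF(\eta_u(z)).\tag{5.3}$$
The same contraction estimate gives
$$|\eta_u(z)-\eta_u(z')|\le\frac{u|z-z'|}{1-\gamma v^2}.$$
It also shows that translating $B$ by $\int h$ changes $\eta_u(z)$ by at most $\sqrt2\int_0^\infty e^{-ct}|h(-t)|\,dt\le c^{-1/2}\|h\|_{L^2}$.

*Step 2: the flow.* Taking expectations in (5.3) gives $\mathbb E\eta_u(z)=uz+v^2b_u(z)$. Consequently
$$\langle b_u(z)-b_u(z'),z-z'\rangle\le\frac{\gamma u}{1-\gamma v^2}|z-z'|^2,\qquad\int_0^1\frac{\gamma u\,du}{1-\gamma v^2}=\frac12\log\frac1c .$$
So the flow $\dot z_u=b_u(z_u)$, $z_0=X$, exists on $[0,1]$ and is $c^{-1/2}$-Lipschitz in $X$.

Let $\varphi$ be a test function. Integration by parts in $G$ and in $Y$ gives
$$\tfrac uv\,\mathbb E\langle\nabla\varphi(Z_u),G\rangle=uN^{-2}\,\mathbb E\Delta\varphi(Z_u)=\mathbb E\langle\nabla\varphi(Z_u),Y+F(Y)\rangle .$$
Since $\dot Z_u=Y-\frac uvG$, we obtain $\frac d{du}\mathbb E\varphi(Z_u)=\mathbb E\langle\nabla\varphi(Z_u),b_u(Z_u)\rangle$. Also $\mathbb E|b_u(Z_u)|\le\mathbb E|F(Y)|<\infty$. A solution of the continuity equation with a locally Lipschitz, integrable velocity field is transported by the flow [AGS, §8.1]. Thus $z_u$ has the law of $Z_u$.

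*Step 3: the solution.* Put $y^N(u)=\eta_u(z_u)$ and $T^N(X)=z_1$. Then (1) and (2) hold. Since $\Pi F(y^N(u))=-b_u(z_u)$, we have $z_u=X-\int_0^u\Pi F(y^N)$. Substituting this in (5.3) gives (5.2).

By Steps 1 and 2, the components of $y^N(u)$ satisfy the hypothesis of Lemma 2.1 with $L=2c^{-3/2}$. Their means are scalar by unitary invariance. These scalars are bounded, because integration by parts gives
$$d=\mathbb E\langle Y+F(Y),Y\rangle\ge c\,\mathbb E|Y|^2-|F(0)|\,\mathbb E|Y| .$$
This proves (3). ∎

**Lemma 5.3.** *Suppose that $y_k\in C([0,1];\mathcal S^{(k)})^d$, $0\le k\le K$, are self-adjoint and satisfy*
$$y_0=y^\circ-\lambda\mathcal KF(y_0),\qquad y_k=-\lambda\mathcal KF_k(y_0,\dots,y_k)\quad(1\le k\le K).\tag{5.4}$$
*Then $\tilde y=\sum_{k\le K}N^{-k}I^Ny_k$ satisfies, for $p\geq2$,*
$$\sup_u\|y^N-\tilde y\|_p=O\big(N^{-(K+1)/(p-1)}\big).$$
*The bound is uniform in $\lambda$ if the $y_k$ depend continuously on $\lambda\in[0,1]$.*

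*Proof.* Let $b=F(\tilde y)-\sum_{k\le K}N^{-k}I^NF_k(y_0,\dots,y_k)$. By Proposition 4.3, $\sup_u\|b\|_2=O(N^{-K-1})$. Equations (5.2) and (5.4) give
$$y^N-\tilde y=-\lambda\mathcal K\big(F(y^N)-F(\tilde y)+b\big).$$
The case $p=2$ follows from (3.3) and Lemma 5.1. Both $y^N$ and $\tilde y$ are bounded in $\|\cdot\|_{2p}$, and Hölder's inequality gives the general case. ∎

### 5.3 The free case

Put $\mathcal Y_m=C([0,1];\mathcal H^m_{\rm sa})^d$ and $L=L_{\lambda,y}=1+\lambda\mathcal KDF(y)$.

**Proposition 5.4.** *Let $m\ge8$, $\lambda\in[0,1]$ and $y\in\mathcal Y_m$.*

1. *$L$ is invertible on $\mathcal Y_m$, and $\|L^{-1}\|$ is bounded in terms of $\|y\|_{\mathcal Y_m}$.*
2. *If $y\in\mathcal Y_{m+4}$, then $L$ is invertible on $C([0,1];\mathcal H^m\otimes\mathcal T_r^m)^d$ for every $r$.*
3. *For $a\in(\mathcal H^m_{\rm sa})^d$, the operator $1+v^2RDF(a)$ is invertible on $(\mathcal H^m)^d$, with inverse bounded in terms of $\|a\|_{(m)}$. The inverse preserves every closed subspace that is invariant under $RDF(a)$.*

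*Proof.* Let $\sigma_t$ and $\Pi$ act on both copies of $H$, so that they commute with $\delta$. For $h$ with values in $L^2(\widetilde M)^d$, write $A=\lambda DF(y)$ and $h'=h-Lh$. Then $h'=-\mathcal K(Ah'+ALh)$. Lemma 5.1, (4.5) and (3.2) give
$$\sup_u\|h\|_2\le C\sup_u\|Lh\|_2,\tag{5.5}$$
where $C$ depends on $y$ only through $\sup_u\|y\|$. The same proof applies after tensoring with $\mathcal T_r^m$.

For $1\le j\le m$, the difference $L\delta^jh-\delta^jLh$ is $-\lambda\mathcal K$ applied to a sum of terms
$$D^{l+1}F(y)[\delta^{i_1}y,\dots,\delta^{i_l}y,\delta^ih],\qquad l\ge1,\quad i_\nu\geq1,\quad i_1+\dots+i_l+i=j .$$
We claim that each term has $L^2$-norm at most $C\|h\|_{(j-1)}$.

This is clear when all the $\delta^{i_\nu}y$ are bounded in operator norm. By (2.1), that is so in case (2), and in case (1) when all $i_\nu\le m-4$.

Otherwise we are in case (1) and some $i_\nu\ge m-3$. The remaining orders then add up to at most $j-m+3\le3$. In particular $i+4\le j-1$, so $\|\delta^ih\|\le C\|h\|_{(j-1)}$. Estimating $\delta^{i_\nu}y$ in $L^2$ and the other arguments in operator norm proves the claim.

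Induction on $j$ using (5.5) now gives $\sup_u\|h\|_{(m)}\le C\sup_u\|Lh\|_{(m)}$, uniformly in $\lambda$. Since $L_{0,y}=1$, the method of continuity proves (1) and (2).

For (3), replace $\Pi$ by $0$. Then $\zeta=0$ in Lemma 5.1, and all the estimates hold for each $u$ separately. The method of continuity also applies on any closed invariant subspace. ∎

**Proposition 5.5.** *Equation (5.2) has a self-adjoint solution $y_0\in C([0,1]^2;\mathcal S_0)^d$, regarded as a function of $(\lambda,u)$.*

*Proof.* For $m\ge8$, consider the ordinary differential equation in $\mathcal Y_m$
$$\partial_\lambda y=-L_{\lambda,y}^{-1}\mathcal KF(y),\qquad y|_{\lambda=0}=y^\circ .$$
Its right side is bounded and Lipschitz on bounded sets, by Lemma 3.3 and Proposition 5.4(1). So the solution exists for as long as its norm stays bounded. The quantity $y+\lambda\mathcal KF(y)$ is constant along the solution, so $y$ solves (5.2).

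Apply $\delta^j$ to (5.2), and use (5.5) and Lemma 3.4. For $1\le j\le m$ we get
$$\sup_u\|\delta^jy\|_2\le C\Big(1+\sup_u\|\delta^jy\|_2^{1-1/(2j)}\Big),$$
where $C$ depends on $y$ only through $\sup_u(\|y\|+\|\delta y\|)$. Hence
$$\|y\|_{\mathcal Y_m}\ \text{ is bounded in terms of }\ \sup_u(\|y\|+\|\delta y\|).\tag{5.6}$$
By (2.1), the latter quantity is controlled by $\|y\|_{\mathcal Y_8}$. The solutions in all the spaces $\mathcal Y_m$ therefore coincide and have the same interval of existence. On this interval, $y$ takes values in $\mathcal S_0^d$.

Fix $\lambda$ in the interval. Lemma 5.3 with $K=0$ gives $\|y^N-I^Ny\|_p\to0$ for every $p$. By (4.4) and Proposition 5.2(3),
$$\|y(u)\|_p\le\Lambda,\qquad\|\alpha_\theta y(u)-y(u)\|_p\le\Lambda|\theta|$$
for all even $p$. Letting $p\to\infty$ and then $\theta\to0$ gives $\|y\|,\|\delta y\|\le\Lambda$. Since $\Lambda$ does not depend on $\lambda$, (5.6) shows that the solution extends to $\lambda=1$. ∎

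## 6. Expansion of the transport maps

### 6.1 Proof of Theorem 1.2

Let $y_0$ be given by Proposition 5.5. By (4.3), the $k$-th equation in (5.4) reads
$$L_{\lambda,y_0}\,y_k=-\lambda\mathcal KF_k(y_0,\dots,y_{k-1},0).$$
Proposition 5.4(2), applied for every $m\geq8$, solves these equations recursively with $y_k\in C([0,1]^2;\mathcal S^{(k)})^d$. The operator commutes with adjoints and the right side is self-adjoint, so $y_k$ is self-adjoint.

Given $K$ and $p\geq2$, apply Lemma 5.3 with an order $K'$ such that $K'+1\ge(p-1)(K+1)$. The terms with $K<k\le K'$ are $O(N^{-K-1})$ by Lemma 4.2. Thus
$$y^N\ \text{ has symbol }\ (y_k)_{k\geq0},\ \text{ uniformly in }(\lambda,u).\tag{6.1}$$

Let $\mathsf T_k$ be the value of $y_k$ at $\lambda=u=1$. There $v=0$, so (5.4) shows that $\mathsf T_k$ lies in the range of $\Pi$. It is therefore a kernel over $\mathbb R^d$, and $I^N\mathsf T_k$ is a trace polynomial in $X^N$ alone. Together with Proposition 5.2, this proves the first estimate. The operator norm estimate follows from $\|A\|^p\le N\operatorname{tr}|A|^p$ with $p$ large. ∎

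### 6.2 Proof of Theorem 1.4

In this subsection only, we use the notation and results of [JNP], and $W$ is as in Theorem 1.4. For $s\in[0,1]$, their §5.2 provides a solution $\mathbf X_t^s$, with components in $\mathcal C^{4k+5}(\mathcal B)$, of
$$\mathbf X^s_t=x-\frac12\int_0^t(\mathbf X_r^s+s\,\mathbb DW\circ\mathbf X_r^s)\,dr+S_t .$$
Their proof of the transport theorem [JNP, §6.2] uses the bound on $\kappa$ to obtain three facts.

- (a) The potentials $Q+sW$ are uniformly convex.
- (b) The integral $\Phi_s=-\frac12\int_0^\infty\mathbb D(W\circ\mathbf X_t^s)\,dt$ is bounded and continuous in $s$ for the norm $\|\cdot\|_{\mathcal C^{4k+4},\infty}$.
- (c) The vector field $\mathbb E\,\Phi_s(\cdot,X^N)$ is Lipschitz for the operator norm, uniformly in $N$ and $s$.

For $\kappa<1$, (a) follows from Schur's test: the Hessian of $\operatorname{tr}W$ is a symmetric block operator whose block norms have row sums at most $\kappa$. Fact (c) follows from (b), since the first-order seminorm controls the Fréchet derivative [JNP, §3.2]. It remains to prove (b).

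Variation of constants gives
$$\mathbf X^s_t=e^{-t/2}x+G_t-\frac s2\int_0^te^{-(t-r)/2}\,\mathbb DW\circ\mathbf X^s_r\,dr,\qquad G_t=S_t-\frac12\int_0^te^{-(t-r)/2}S_r\,dr .$$
The function $G_t$ is linear in the noise and does not depend on $x$. Its derivative has norm $O((1+t)^2)$ by [JNP, §3.1].

Let $\Delta=\widetilde\partial^{(j_n)}\cdots\widetilde\partial^{(j_1)}\partial^{(j_0)}$ be a derivative of order $j\in[1,4k+5]$. Let $a_\Delta(t)$ be the largest supremum norm of a component of $\Delta\mathbf X_t^s$. Define $b_\Delta(t)$ in the same way after pairing one Hilbert space slot with a basis vector of the initial condition $x$, maximizing over the slot and the vector. Order the derivatives by $j$, and for equal $j$ put those with $j_0>0$ first.

Iterating the chain rule [JNP, §3.4] writes $\Delta(\mathbb D_pW\circ\mathbf X^s_t)$ as a principal part plus finitely many other terms. The principal part has norm at most $\kappa a_\Delta$, or at most $\kappa b_\Delta$ after pairing. The other terms are bounded multilinear expressions in earlier derivatives of $\mathbf X^s_t$, and each slot belongs to exactly one factor.

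Fix $0<\varepsilon<(1-\kappa)/2$, and assume that $a$ and $e^{\varepsilon t}b$ grow polynomially for all earlier derivatives. Then, for an increasing polynomial $P$ independent of $s$,
$$a_\Delta(t)\le P(t)+\frac\kappa2\int_0^te^{-(t-r)/2}a_\Delta(r)\,dr,$$
$$e^{\varepsilon t}b_\Delta(t)\le P(t)+\frac\kappa2\int_0^te^{-(1/2-\varepsilon)(t-r)}e^{\varepsilon r}b_\Delta(r)\,dr .$$
The two convolution kernels have masses $\kappa<1$ and $\kappa/(1-2\varepsilon)<1$. Taking suprema over $[0,t]$ shows that $a_\Delta$ and $e^{\varepsilon t}b_\Delta$ grow polynomially, which completes the induction.

Every derivative of $\mathbb D(W\circ\mathbf X_t^s)$ has one slot paired with $x$. Hence
$$\|\mathbb D(W\circ\mathbf X^s_t)\|_{\mathcal C^{4k+4},\infty}\le C(1+t)^Ce^{-\varepsilon t}.$$
For fixed $t$, this function is Lipschitz in $s$ in the same norm. To see this, subtract the equations for two values of $s$ and run the same induction with Grönwall's inequality, using that $\mathbb DW$ and its derivatives up to order $4k+5$ are bounded and Lipschitz. Dominated convergence now gives (b). ∎

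## 7. Proofs of corollaries

We return to the notation of §§3–5.

### 7.1 Proof of Theorem 1.1

By (6.1) and Proposition 4.3, $f(y^N(1))$ has a symbol, uniformly in $\lambda$. The coefficient of $N^{-k}$ in its expected normalized trace is the empty-shape coefficient of an element of $\mathcal S^{(k)}$. This vanishes for odd $k$, since every shape then has at least one trace. Taking $\lambda=1$ gives the first expansion. The second follows from uniformity in $\lambda$ and the identity
$$N^{-2}\log(Z_V^N/Z_Q^N)=-\int_0^1\mathbb E\,W(y^N(1))\,d\lambda .\qquad∎$$

### 7.2 Proof of Theorem 1.3

Take $\lambda=1$. If $g\in\mathcal F$ and $g(\mathsf T_0)=0$, then Proposition 4.3 gives $\|g(Y^N)\|_p=O(1/N)$ for every $p$. Applying this to $g=\operatorname{tr}f-\tau(f(\mathsf T_0))$ and using Borel–Cantelli gives the almost sure convergence of traces. Applied to powers of $f^*f$, this convergence yields $\liminf\|f(Y^N)\|\ge\|f(\mathsf T_0)\|$.

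Let $\psi\in C_c^\infty(\mathbb R)$ equal $1$ on the spectrum of $(f^*f)(\mathsf T_0)$ and vanish outside its $\varepsilon$-neighborhood. Take $g=1-\psi(f^*f)$. The probability that $(f^*f)(Y^N)$ has an eigenvalue outside this neighborhood is at most $N\|g(Y^N)\|_4^4=O(N^{-3})$. Borel–Cantelli gives the upper bound on the norm.

It remains to show that $s$, which is the kernel $X$, belongs to $\mathrm C^*(\mathsf T_0)^d$. Let $\mathcal A$ be the closure in $\mathcal H^8$ of the unital algebra generated by $\mathsf T_0$ and the $s(h)$ with $h\in L^2(\mathbb R;\mathbb R^d)$. This Banach $*$-algebra is stable under $\mathcal F$ and under $R$. By freeness, $\Pi$ maps polynomials in these generators to polynomials in $\mathsf T_0$. Hence $\Pi\mathcal A\subset\mathcal A\cap\mathrm C^*(\mathsf T_0)$.

Since $\mathsf T_0=s-\int_0^1\Pi F(y_0)$, equation (5.2) can be written as
$$y_0(u)+v^2RF(y_0(u))=u\mathsf T_0+v\xi+u\int_u^1\Pi F(y_0(u'))\,du' .$$
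Let $a(u)$ be the orthogonal projection of $y_0(u)$ onto $\mathcal A^d$, which is self-adjoint. Put $h=y_0-a$ and $\Theta(u)=\|h(u)\|_{(8)}$. Taylor expansion at $a$ shows that the distance from $(1+v^2RDF(a(u)))h(u)$ to $\mathcal A^d$ is at most $C\Theta(u)^2+C\int_u^1\Theta$. By Proposition 5.4(3),
$$\Theta(u)\le C\Theta(u)^2+C\int_u^1\Theta(u')\,du' .$$
The function $\Theta$ is continuous and $\Theta(1)=0$. On any interval $[u_0,1]$ where $\Theta\le1/(2C)$, Grönwall's inequality forces $\Theta=0$. By continuity, $\Theta$ vanishes on all of $[0,1]$. Therefore
$$s=\mathsf T_0+\int_0^1\Pi F(y_0)\,du\in\mathrm C^*(\mathsf T_0)^d .\qquad∎$$
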